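\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Avoiding order reduction with any numerical method when integrating initial boundary value problems through periodic ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that the order reduction caused by boundary conditions can be avoided for all numerical methods at once. The domain is placed in a periodic box, the method is applied there without modification, and from time to time the numerical solution is extrapolated across the boundary and filtered. The extrapolation is explicit and involves neither the equation nor the coefficients of the method. We consider smooth solutions of fully nonlinear parabolic problems with non-homogeneous Dirichlet, Neumann, Robin or nonlinear oblique conditions. Every method with error $O(k^p+h^q)$ on smooth periodic problems then has the same error in the maximum norm, up to the curved boundary and with no additional relation between the stepsizes. In particular, splitting methods of any order keep that order and need only fast Fourier transforms. An analogous theorem is proved in $L^2$ for semilinear problems with an energy estimate, including Schr\"odinger equations and symmetric hyperbolic systems.
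\end{abstract}

\section{Introduction}

Splitting methods are popular for evolutionary partial differential equations because each part of the equation can be advanced with the tool which suits it best. Under periodic conditions they show their classical order, and the exponential of the diffusion operator costs two fast Fourier transforms. Boundary conditions spoil both features. A similar loss of order affects Runge-Kutta, Lawson and alternating direction methods \cite{HV}.

For diffusion-reaction problems, Alonso-Mallo, Cano and Reguera \cite{ACR} avoid that loss with the Lie-Trotter and Strang methods by choosing suitable boundary values for the linear subproblem. They also bound the fully discrete error in the maximum norm. Other corrections of order two are given in \cite{BV,EO1,EO2}, and one of order three, with a proof in a linear setting, in \cite{Ha}. Arbitrary order has recently been reached for Schr\"odinger equations with Dirichlet conditions. It is proved in \cite{BHV} for the linear one-dimensional problem with vanishing data, and it is obtained in \cite{AC} for the nonlinear equation by composing a modified Strang method. Exponential Runge-Kutta and rational methods have their own remedies \cite{ACP,AO,CM}. Each of these techniques is designed for one family of methods and one class of equations.

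Our purpose is to show that a single technique is enough. We keep the boundary out of the method altogether. The method only sees a periodic problem, and the boundary data enter through an explicit extension of the numerical solution outside the domain.

The main result is Theorem \ref{main}. It says that \emph{any method which converges for smooth solutions of the periodic problem gives, in this way, a method of the same order for the initial boundary value problem}. The estimate is fully discrete and in the maximum norm. It covers fully nonlinear parabolic equations and weakly coupled systems on curved domains of any dimension, with Dirichlet, Neumann, Robin and nonlinear oblique conditions. Nothing is assumed on the structure of the method. No boundary value problem is solved, no derivative of the data is needed, and no restriction between the stepsizes is added. For exponential splitting methods of any order, the technique reduces to one extension per step (Theorem \ref{semi}). Theorem \ref{energy} gives the corresponding result in $L^2$ for semilinear problems of any differential order which have an energy estimate. There the extension is still explicit for second-order Dirichlet problems, and it involves a linear least squares problem in general.

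Some of the ingredients have appeared before. The closest works are those of Nittka \cite{N} and of Butko, Grothaus, Smolyanov, Baur and Conrad \cite{BGS,BCG}. They alternate a whole-space Gaussian operator with an extension which is contractive in the supremum norm, and they deduce convergence from Chernoff's theorem. That idea is our starting point. Their problems are linear with homogeneous conditions, their extensions match two derivatives, and no order is obtained. Our key observation is that contractivity, in a weighted norm, is compatible with matching any number of derivatives. Extension by extrapolation along transversal lines is classical \cite{He}; see also \cite{EFJ}. Smooth extensions are combined with Fourier methods in \cite{BL,Sa,SN,SGT}, for particular schemes and without a general convergence theorem. Finally, our filter compensates for a loss of derivatives as in Nash-Moser iterations \cite{M}.

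The results are asymptotic and, as in \cite{ACR}, they concern regular solutions. The parameters are chosen to simplify the proofs, and we report no numerical experiments.

Section 2 contains the hypotheses and the facts on periodic problems which we use. The extension is constructed in Section 3 and combined with exponential splitting in Section 4. Section 5 introduces the grid and the only hypothesis on the method, and Section 6 proves the main theorem. Problems without a maximum principle are treated in Section 7. In Section 8 we verify the hypothesis for some concrete methods.

\section{Preliminaries}

Let $\T=(\R/2\pi\mathbb{Z})^d$ and let $\Omega\subset\T$ be a domain with boundary $\Gamma$. After a scaling, every bounded domain of $\R^d$ can be seen in this way. Functions on $\T$ are identified with periodic functions on $\R^d$. For an unknown $u=(u^1,\dots,u^\kappa)$ with real components, we consider, for $0\le t\le T$,
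\begin{equation}\label{ibvp}
\begin{array}{rcll}
u_t&=&F(t,u) &\text{in }\Omega,\\
u(0)&=&u_0 &\text{in }\Omega,\\
u&=&g_D(t,y) &\text{on }\Gamma_D,\\
\mu\cdot\nabla u&=&g_R(t,y,u)\quad &\text{on }\Gamma_R.
\end{array}
\end{equation}
Smooth will always mean $C^\infty$. Until the end of Section 6 we assume the following.
\begin{enumerate}
\item[(A1)] $\Gamma$ is smooth, and it is the disjoint union of two closed sets $\Gamma_D$ and $\Gamma_R$, one of which may be empty. The vector field $\mu$ is smooth on $\Gamma$ and points strictly outwards. The functions $g_D$ and $g_R$ are smooth.
\item[(A2)] The $i$th component of $F(t,u)$ is $F^i(t,x,u,\nabla u^i,\nabla^2u^i)$. The function $F^i$ is smooth for $t\in[0,T]$, $x\in\T$ and all values of the other arguments, and its derivative with respect to the Hessian is a positive definite matrix.
\item[(A3)] The problem has a solution $u$ which is the restriction to $[0,T]\times\Ob$ of a smooth function $u^*$ on $[0,T]\times\T$.
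\end{enumerate}

\begin{remark}
The basic example is the diffusion-reaction system
\begin{equation}\label{rd}
F(t,u)=Au+f(t,x,u),\qquad A=D\Delta,
\end{equation}
with $D$ a positive diagonal matrix. If $f$ is only given for $x\in\Ob$, any smooth extension of it can be used. Neumann and Robin conditions correspond to taking $\mu$ as the normal and $g_R$ affine in $u$. The function $u^*$ is only used in the proofs, and it need not solve any equation outside $\Omega$.
\end{remark}

We use the maximum norm in $\R^\kappa$, and $\|\cdot\|$ is the supremum norm over $\T$ or over a grid. The constants $C$, and those implied by $O(\cdot)$, never depend on the stepsizes or on the time level. Two standard results on problems without boundary are needed.
\begin{enumerate}
\item[(P1)] For each $K$ there are $\tau_0,K'>0$ with the following property. If $t\in[0,T]$ and $\|v\|_{C^5(\T)}\le K$, the periodic problem $z_t=F(\cdot,z)$, $z(t)=v$, has a unique classical solution up to time $\min(t+\tau_0,T)$. Its space derivatives of order at most four are bounded by $K'$ in the H\"older space with exponents $1/4$ in time and $1/2$ in space. This is the local existence theorem together with Schauder's estimates; see \cite{E} and \cite[Chapters 5 and 8]{L}. We write
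$$\varphi_{t,\tau}v=z(t+\tau).$$
\item[(P2)] Let $\mathcal L=\sum a_{ij}\partial_i\partial_j+\sum c_i\partial_i$ be uniformly elliptic on $\R^d$. Suppose that its coefficients, and their space derivatives of order at most two, are bounded and H\"older continuous in $(t,x)$. Then the fundamental solution $G(t,x;t',x')$ of $\partial_t-\mathcal L$ is nonnegative and, for $|\alpha|\le2$ and $0<t-t'\le T$,
$$
|\partial_x^\alpha G|+|\partial_{x'}^\alpha G|\le C(t-t')^{-(d+|\alpha|)/2}\exp\Big(-\frac{|x-x'|^2}{C(t-t')}\Big).
$$
The constant depends on $\mathcal L$ only through the ellipticity constant and the H\"older norms above. This is \cite[Chapter IV, \S13]{LSU}, applied to the equation and to its adjoint \cite[Chapter 1, Theorem 15]{F}.
\end{enumerate}

\section{Extension across the boundary}

\subsection{Description of the technique}

For some $r_1>0$, the map $(y,r)\mapsto y+r\mu(y)$ is a diffeomorphism from $\Gamma\times(-r_1,r_1)$ onto a neighbourhood of $\Gamma$, in which $\Omega$ corresponds to $r<0$. We fix an integer $m$, numbers $0<\theta_1<\dots<\theta_m\le1$ and an exponent $0<\beta\le1/2$. Except in Section 7, we will take $\beta=1/2$.

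Let $v$ be a bounded function on $\Ob$ and let $x=y+r\mu(y)$ with $r>0$ small. We put
$$
\delta=r^\beta,\qquad \rho=r/\delta=r^{1-\beta},\qquad v_j=v\big(y-\theta_j\delta\,\mu(y)\big),
$$
and we consider the polynomial $\Pi$ of least degree such that $\Pi(-\theta_j\delta)=v_j$ for $j=1,\dots,m$ and
$$
\begin{array}{ll}
\Pi(0)=g_D(t,y)&\text{if }y\in\Gamma_D,\\
\Pi(0)=v(y),\quad \Pi'(0)=g_R(t,y,v(y))\quad&\text{if }y\in\Gamma_R.
\end{array}
$$
Let $L_1,\dots,L_m$ be the Lagrange polynomials of degree $m-1$ for the nodes $-\theta_1,\dots,-\theta_m$. Omitting the arguments of $g_D$ and $g_R$, we have respectively
\begin{eqnarray}
\Pi(r)&=&g_D-\rho\sum_{j=1}^m\frac{L_j(\rho)}{\theta_j}\,(v_j-g_D),\label{ed}\\
\Pi(r)&=&v(y)+r g_R+\rho^2\sum_{j=1}^m\frac{L_j(\rho)}{\theta_j^2}\,\big(v_j-v(y)+\theta_j\delta g_R\big).\label{er}
\end{eqnarray}
We choose $r_0\in(0,1)$ so that $r_0^\beta<r_1$ and
\begin{equation}\label{r0}
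\rho\sum_{j=1}^m|L_j(\rho)|/\theta_j\le1\qquad\text{for }0\le\rho\le r_0^{1-\beta}.
\end{equation}
We also choose a smooth function $\chi:[0,\infty)\to[0,1]$ which equals $1$ near $0$ and vanishes for $r\ge r_0$. The extension of $v$ at time $t$ is
\begin{equation}\label{ext}
E_tv(x)=\begin{cases}v(x),&x\in\Ob,\\ \chi(r)\,\Pi(r),&x=y+r\mu(y),\ 0<r<r_0,\\ 0,&\text{elsewhere in }\T.\end{cases}
\end{equation}

In the reflection formulas of \cite{He}, the nodes are at a distance from $\Gamma$ which is proportional to $r$. Here they are much farther away. This makes their weights small, and the accuracy which is lost can be recovered by increasing $m$.

\subsection{Stability and regularity of the extension}

\begin{lemma}\label{contr}
There is a smooth function $w\ge1$ on $\T$, with $w\le2$ on $\Ob$, which has the following property. Write $\|v\|_w=\sup_{\Ob}|v|/w$. If $|v-u(t)|\le1$ and $|\tilde v-u(t)|\le1$ on $\Ob$, then
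\begin{equation}\label{contraction}
|E_tv(x)-E_t\tilde v(x)|\le\|v-\tilde v\|_w\,w(x),\qquad x\in\T.
\end{equation}
\end{lemma}
\begin{proof}
Let $x=y+r\mu(y)$ with $0<r<r_0$. We claim that
\begin{equation}\label{leb}
|E_tv(x)-E_t\tilde v(x)|\le(1+C_0r)\sup_{\Ob}|v-\tilde v|
\end{equation}
for some constant $C_0>0$. For $y\in\Gamma_D$, this follows from (\ref{ed}) and (\ref{r0}). For $y\in\Gamma_R$, it follows from (\ref{er}), because $\rho^2\le r$ and $g_R$ is Lipschitz on bounded sets.

Take a smooth function $\varrho$ on $\T$ which is nonpositive on $\Ob$ and equals $r$ for $|r|\le r_0$, and set $w=1+e^{2C_0\varrho}$. Then $w\le2$ on $\Ob$. Hence the right-hand side of (\ref{leb}) is at most
$$(2+2C_0r)\|v-\tilde v\|_w\le w(x)\|v-\tilde v\|_w.$$
At all other points, (\ref{contraction}) is obvious.
\end{proof}

\begin{lemma}\label{reg}
If $N$ is an integer with $N\le\beta m$, then $U(t)=E_tu(t)$ belongs to $C^N([0,T]\times\T)$.
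\end{lemma}
\begin{proof}
The function $U$ is smooth away from $\Gamma$, and $U=u^*$ on $\Ob$. Since $u$ satisfies the boundary conditions, $\Pi$ interpolates $\xi\mapsto u^*(t,y+\xi\mu(y))$ at the points $-\theta_j\delta$ and at $0$. The last node has multiplicity $i=1$ on $\Gamma_D$ and $i=2$ on $\Gamma_R$. For small $r>0$, Newton's formula gives
$$
(u^*-U)(t,y+r\mu(y))=r^i\prod_{j=1}^m(r+\theta_jr^\beta)\;W(t,y,r,r^\beta),
$$
where $W(t,y,r,\delta)$ is the divided difference at those nodes and at $r$. By the Hermite-Genocchi formula, $W$ is smooth in its four arguments up to $r=\delta=0$. Each differentiation of the right-hand side therefore costs at most a factor $C/r$, and its derivatives of order $j$ are $O(r^{1+\beta m-j})$. For $j\le N$ they tend to zero uniformly as $r\to0$. Thus $u^*-U\in C^N$.
\end{proof}

With Dirichlet conditions, corners can be allowed.

\begin{lemma}\label{lip}
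Let $\Gamma=\Gamma_D$ and replace (A1) by the assumption that $\Omega$ is a Lipschitz domain. There is an explicit extension $E_t$ for which Lemmas \ref{contr} and \ref{reg} hold with $\beta=1/2$ and $w=1$.
\end{lemma}
\begin{proof}
Take a Whitney decomposition of $\T\setminus\Ob$ into cubes $Q$ of diameter $r_Q$, with its nonnegative partition of unity $\phi_Q$ \cite[Chapter VI]{St}. The supports have bounded overlap, $\dist(\cdot,\Omega)$ is comparable to $r_Q$ on the support of $\phi_Q$, and $|\partial^\alpha\phi_Q|\le Cr_Q^{-|\alpha|}$.

Let $y_Q$ be a point of $\Gamma$ nearest to $Q$. By the cone property there is a fixed simplex $\Sigma$ such that, for small $r_Q$, $\Ob$ contains a congruent copy of $r_Q^{1/2}\Sigma$ with a vertex at $y_Q$. Let $\Pi_Q$ be the polynomial of total degree at most $m$ which takes the value $g_D(t,y_Q)$ at that vertex and the values of $v$ at the other equispaced Lagrange nodes of the simplex. Outside $\Ob$, put
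$$E_tv=\sum_{r_Q\le r_0}\phi_Q\Pi_Q.$$

The basis polynomials which multiply the values of $v$ vanish at $y_Q$. They are therefore $O(r_Q^{1/2})$ on the support of $\phi_Q$, and (\ref{contraction}) holds with $w=1$ if $r_0$ is small.

For $v=u(t)$, the derivatives of order $j\le m$ of $\Pi_Q-u^*$ are $O(r_Q^{(m+1-j)/2})$ on that support. Near $\Gamma$ we have $U-u^*=\sum\phi_Q(\Pi_Q-u^*)$, whose derivatives of order $j$ are $O(\dist(\cdot,\Omega)^{(m+1)/2-j})$. This gives $U\in C^N$ for $N\le m/2$.
\end{proof}

The proofs up to the end of Section 6 use $E_t$ only through Lemmas \ref{contr} and \ref{reg}. Their conclusions are therefore valid in this situation too.

\subsection{Local error of the exact periodic flow}

Outside $\Omega$, the function $U$ does not solve the equation. For a short time, this is hardly noticed in $\Omega$.

\begin{lemma}\label{flow}
Let $5\le N\le\beta m$, $\|v\|_{C^5}\le K$, $0<\tau\le\tau_0$ and $t+\tau\le T$. Put $\zeta=v-U(t)$. At every $x$ with $\dist(x,\Omega)\le\sqrt\tau$,
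\begin{equation}\label{flowerr}
\varphi_{t,\tau}v-U(t+\tau)=\mathcal G\zeta+O\big(\tau\|\zeta\|+\tau^{N/2}\big).
\end{equation}
Here $(\mathcal G\zeta)^i(x)=\int_{\R^d}G^i(x,x')\zeta^i(x')\,dx'$. The kernels $G^i$ are nonnegative and satisfy, for all $x$,
\begin{equation}\label{kern}
\int G^i(x,x')w(x')\,dx'\le(1+C\tau)w(x),\qquad
\int\big(|\nabla_x^2G^i|+|\nabla_{x'}^2G^i|\big)\,dx'\le\frac C\tau .
\end{equation}
The kernels depend on $v$, but the constants depend on it only through $K$.
\end{lemma}
\begin{proof}
The defect $\mathcal D=U_t-F(\cdot,U)$ belongs to $C^{N-2}$ and vanishes in $\Omega$. By Taylor's formula,
\begin{equation}\label{defect}
|\mathcal D(t',x')|\le C\dist(x',\Omega)^{N-2}.
\end{equation}
Let $z(t')=\varphi_{t,t'-t}v-U(t')$. By (A2) and the integral mean value theorem,
$$
z^i_t=\mathcal L^iz^i+(Bz)^i-\mathcal D^i,\qquad z(t)=\zeta.
$$
Here $B$ is a bounded H\"older continuous matrix function. Because of (P1), the operators $\mathcal L^i$ satisfy the assumptions of (P2) with uniform constants.

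Let $G^i$ be the fundamental solution of $\partial_t-\mathcal L^i$ between the times $t$ and $t+\tau$. The second bound in (\ref{kern}) comes from (P2). The first one comes from the maximum principle, since $\mathcal L^iw\le Cw$.

Write $z=z_1+z_2$, where $z_1$ solves the system without $\mathcal D$ and $z_1(t)=\zeta$. Variation of constants gives $z_1(t+\tau)=\mathcal G\zeta+O(\tau\|\zeta\|)$.

To bound $z_2$, fix $x$ as in the statement and put $\phi(x')=(\tau+|x'-x|^2)^{(N-2)/2}$ on $\R^d$. By (\ref{defect}), $|\mathcal D|\le C\phi$. Moreover,
$$\phi(x'')\le C\phi(x')\big(1+|x''-x'|/\sqrt\tau\big)^{N-2}.$$
By (P2), over time intervals of length at most $\tau$, the fundamental solutions thus map $\phi$ to functions bounded by $C\phi$. Hence $Y(t')=\sup|z_2(t')|/\phi$ satisfies $Y(t')\le C\int_t^{t'}(Y+1)$. Gronwall's lemma gives $Y(t+\tau)\le C\tau$, and so $|z_2(t+\tau,x)|\le C\tau\phi(x)=C\tau^{N/2}$.
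\end{proof}

\section{Time semidiscretization: exponential splitting of any order}

\subsection{Description of the technique}

Let $k$ be the time stepsize and $t_n=nk$. Let $\Phi_k(t,\cdot)$ be one step of a method for the periodic problem, defined on bounded Borel functions. Starting from $u_0$, we compute
\begin{equation}\label{step}
u_{n+1}=\Phi_k\big(t_n,E_{t_n}u_n\big)\big|_{\Ob}.
\end{equation}
We assume that, for small $k$ and uniformly in $t$, the following holds.
\begin{enumerate}
\item[(S1)] For some integer $s$, $\|\Phi_k(t,v)-\varphi_{t,k}v\|\le Ck^{p+1}$ on bounded sets of $C^s(\T)$.
\item[(S2)] On bounded sets for the supremum norm,
$$\|\Phi_k(t,v)-\Phi_k(t,\tilde v)-S_k(v-\tilde v)\|\le Ck\|v-\tilde v\|.$$
Here $S_k$ acts on each component as a positive linear operator, and $S_kw\le(1+C_wk)w$ for each smooth positive function $w$.
\end{enumerate}

For (\ref{rd}), these conditions hold for every splitting method
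\begin{equation}\label{split}
\Phi_k=\Theta_{b_lk}\circ e^{a_lkA}\circ\dots\circ\Theta_{b_1k}\circ e^{a_1kA}
\end{equation}
of classical order $p\ge1$ in which each $a_j$ is zero or has positive real part. The map $\Theta_{bk}$ advances the time variable and the equation $v'=f(t,x,v)$ by $bk$, either exactly or with a Runge-Kutta step of order $p$. If the coefficients are complex \cite{CCDV,HO}, we assume that $f$ is entire in $(t,v)$ and we take the real part of the result.

Indeed, each $\Theta_{b_jk}$ differs from the identity by a map with Lipschitz constant $O(k)$. The operators $e^{a_jkA}$ are uniformly bounded and their product is $e^{kA}$. This gives (S2) with $S_k=e^{kA}$, because $Aw\le C_ww$.

As for (S1), let $s\ge2p+2$. The class $\bigcap_{j\le p+1}C^j([0,k_0],C^{s-2j}(\T))$ of functions of $k$ is preserved by $e^{a_jkA}$ and by smooth pointwise maps. It thus contains $\Phi_k(t,v)$, and it also contains $\varphi_{t,k}v$, with uniform bounds. Their Taylor coefficients at $k=0$ are the formal ones, and these agree up to order $p$ by the classical order conditions.

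The same arguments apply to linear combinations of methods (\ref{split}) whose weights add up to one. Local Richardson extrapolation of the Lie-Trotter method therefore gives examples of every order with real positive substeps. They also apply to Lie-Trotter and Strang splittings of $A$ into several one-dimensional diffusion or transport operators with smooth coefficients. In that case $S_k$ is the product of the corresponding semigroups.

\subsection{Local and global errors of the time semidiscretization}

\begin{theorem}\label{semi}
Assume (A1)-(A3), (S1) and (S2), and take $m\ge2\max(s,2p+2,5)$. Then, for small $k$, the local error of (\ref{step}) is $O(k^{p+1})$ in the maximum norm, and
$$\max_{t_n\le T}\ \sup_{\Ob}|u_n-u(t_n)|=O(k^p).$$
Moreover, if $u_n$ and $\tilde u_n$ differ from $u(t_n)$ by at most $1$, the results of one step satisfy
\begin{equation}\label{stab}
\|u_{n+1}-\tilde u_{n+1}\|_w\le(1+Ck)\|u_n-\tilde u_n\|_w.
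\end{equation}
\end{theorem}
\begin{proof}
Take $N=\max(s,2p+2,5)$. The local error is the restriction to $\Ob$ of
$$
\big[\Phi_k(t_n,U(t_n))-\varphi_{t_n,k}U(t_n)\big]+\big[\varphi_{t_n,k}U(t_n)-U(t_{n+1})\big].
$$
The first bracket is $O(k^{p+1})$ by Lemma \ref{reg} and (S1). So is the second, by Lemma \ref{flow} with $\zeta=0$.

By Lemma \ref{contr} and the positivity of $S_k$,
$$|S_k(E_{t_n}u_n-E_{t_n}\tilde u_n)|\le(1+Ck)\|u_n-\tilde u_n\|_w\,w.$$
Together with (S2), this proves (\ref{stab}). Therefore $e_n=u_n-u(t_n)$ satisfies
$$\|e_{n+1}\|_w\le(1+Ck)\|e_n\|_w+Ck^{p+1}$$
as long as $\|e_n\|_w\le1/2$. Since $e_0=0$, induction gives $\|e_n\|_w\le Ck^p$ for small $k$.
\end{proof}

\begin{remark}
For the Strang method the local order is three with all the boundary conditions in (\ref{ibvp}). The summation-by-parts argument of \cite{ACR} is thus not needed.
\end{remark}

\section{Spatial discretization}

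Let $\T_h$ be the uniform Cartesian grid on $\T$ with mesh width $h$, where $2\pi/h$ is an integer. It is not fitted to $\Gamma$. We denote by $P_h$ the restriction of a function to $\T_h$.

From now on, a \emph{method} is just a family of maps $\Psi_{t,\tau}$ on grid functions, where $t$ and $\tau>0$ are multiples of $k$ and $t+\tau\le T$. We think of $\Psi_{t,\tau}V$ as the result of integrating the periodic problem from $t$ to $t+\tau$, starting from $V$. The method may use any stages or splittings. It may also be a multistep scheme together with its starting procedure. If it needs a stepsize restriction, only the pairs $(k,h)$ which satisfy it are considered. Our only hypothesis is the usual error bound for smooth periodic solutions.
\begin{enumerate}
\item[(H)] There are positive integers $p,q,s$ such that, for every $K$, there are $C,\tau_1>0$ with
$$\|\Psi_{t,\tau}P_hv-P_h\varphi_{t,\tau}v\|\le C\tau\,(k^p+h^q)$$
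whenever $\|v\|_{C^s(\T)}\le K$ and $\tau,h\le\tau_1$.
\end{enumerate}
Increasing $s$ weakens (H), so we assume that $s\ge\max(p,q,5)$.

Two more operators are needed. The first is the interpolation $I_h$. On each cell of the grid, it is tensor-product Lagrange interpolation of degree $s+1$ on a fixed stencil of neighbouring nodes. It only uses nodes at distance $O(h)$, and it is uniformly bounded in the maximum norm and from the discrete $L^2$ norm to $L^2(\T)$. Besides,
\begin{equation}\label{interp}
\|I_hP_hv-v\|\le Ch^j\|\nabla^jv\|,\qquad1\le j\le s+2.
\end{equation}

The second is a filter. We fix a smooth even function $\psi:\R^d\to[0,1]$ which is supported in $(-1,1)^d$ and equals $1$ on $[-1/2,1/2]^d$. For $h\le\sigma\le1$ and a grid function $Z$, we put
$$
J_hZ(x)=\sum_{\xi\in\mathbb Z^d}\psi(\sigma\xi)\hat Z(\xi)e^{i\xi\cdot x},\qquad
\hat Z(\xi)=\Big(\frac h{2\pi}\Big)^d\sum_{x\in\T_h}Z(x)e^{-i\xi\cdot x}.
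$$
We denote by $\bar Z$ the function which equals $Z(x)$ on the cube of side $h$ centred at each node $x$.

\begin{lemma}\label{filter}
For $0\le j\le N$ and $G\in W^{2,1}(\R^d)$, and uniformly for $h\le\sigma\le1$,
\begin{eqnarray}
\|J_hZ\|_{C^j}&\le&C\sigma^{-j}\|Z\|,\label{f1}\\
\|J_hP_hv-v\|_{C^j}&\le&C\sigma^{N-j}\|v\|_{C^N},\label{f2}\\
\Big|\int_{\R^d}G\,(J_hZ-\bar Z)\Big|&\le&C\sigma^2\|\nabla^2G\|_{L^1}\|Z\|.\label{f3}
\end{eqnarray}
\end{lemma}
\begin{proof}
The Fourier coefficients of $\bar Z$ are $\hat Z(\xi)\prod_i\operatorname{sinc}(h\xi_i/2)$, where $\operatorname{sinc}a=\sin a/a$. Hence $J_hZ=\mathcal K_\sigma*\bar Z$, where $\mathcal K_\sigma=\sigma^{-d}\mathcal K(\cdot/\sigma)$ and the Fourier transform of $\mathcal K$ is
$$\psi(\xi)\Big/\prod_i\operatorname{sinc}\Big(\frac{h\xi_i}{2\sigma}\Big).$$
The function $\mathcal K$ is even and has integral one. Since $h\le\sigma$, it stays in a bounded set of the Schwartz class. This gives (\ref{f1}). By Taylor's formula, it also gives $\|\mathcal K_\sigma*G-G\|_{L^1}\le C\sigma^2\|\nabla^2G\|_{L^1}$, from which (\ref{f3}) follows.

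Let $v_\sigma$ be obtained by multiplying the Fourier coefficients of $v$ by $\psi(2\sigma\xi)$. All moments of positive order of the corresponding kernel vanish, so $\|v-v_\sigma\|_{C^j}\le C\sigma^{N-j}\|v\|_{C^N}$. Since $3/(2\sigma)<2\pi/h$, no aliased frequency of $v_\sigma$ passes the filter, and $J_hP_hv_\sigma=v_\sigma$. Applying (\ref{f1}) to $P_h(v-v_\sigma)$ gives (\ref{f2}).
\end{proof}

\section{Full discretization: arbitrary methods}

\subsection{Final formulas for the implementation}

We take
\begin{equation}\label{par}
\eta=k^p+h^q,\qquad\sigma=\eta^{1/(s+1)},\qquad\tau=k\lceil\sigma/k\rceil,\qquad m\ge4s+8.
\end{equation}
For $\eta\le1$ we have $k,h\le\sigma\le\tau\le2\sigma$. The time interval is divided into blocks which begin at $T_\ell=\ell\tau$. Starting from $v_0=u_0$, each block consists of
\begin{eqnarray}
V_\ell&=&P_hJ_hP_hE_{T_\ell}v_\ell,\label{alg1}\\
U_h^n&=&\Psi_{T_\ell,\,t_n-T_\ell}V_\ell,\qquad T_\ell<t_n\le\min(T_{\ell+1},T),\label{alg2}\\
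v_{\ell+1}&=&\big(I_h\Psi_{T_\ell,\tau}V_\ell\big)\big|_{\Ob}\qquad\text{if }T_{\ell+1}<T.\label{alg3}
\end{eqnarray}
That is, we overwrite the grid values outside $\Ob$ by means of (\ref{ext}), we filter, and we run the periodic method for $\tau/k$ steps. The approximation to $u(t_n)$ is $U_h^n$ at the nodes in $\Ob$.

\begin{remark}
The interpolant in (\ref{alg3}) is only evaluated at the points which (\ref{ed}) and (\ref{er}) require. A restart thus costs $O(h^{-d})$ operations and two fast Fourier transforms. It depends on the method only through $p$, $q$ and $s$, and it does not involve $F$.
\end{remark}

\subsection{Local errors}

Hypothesis (H) says nothing about the effect of the method on rough perturbations. The filter keeps the starting value of each block in a fixed bounded set of $C^s$. There the method is close to the exact flow, and the stability can be taken from the latter.

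\begin{lemma}\label{block}
Assume (A1)-(A3), (H) and (\ref{par}), and put $e_\ell=v_\ell-u(T_\ell)$. There are $C,\eta_0>0$ such that, if $\eta\le\eta_0$ and $\|e_\ell\|_w\le\sigma^s$, then
\begin{equation}\label{rec}
\|e_{\ell+1}\|_w\le(1+C\tau)\|e_\ell\|_w+C\tau\eta
\end{equation}
whenever $T_{\ell+1}<T$. Besides, for the times in (\ref{alg2}) and the nodes $x\in\Ob$,
\begin{equation}\label{inter}
|U_h^n(x)-u(t_n,x)|\le C(\|e_\ell\|_w+\eta).
\end{equation}
\end{lemma}
\begin{proof}
Write $t=T_\ell$, $\varepsilon=\|e_\ell\|_w$ and $N=2s+4$. By Lemma \ref{reg}, $U\in C^N$. By (\ref{par}),
\begin{equation}\label{small}
h^{s+2}+\sigma^N+\tau^{N/2}\le C\tau\eta.
\end{equation}
Let $Z=P_h(E_tv_\ell-U(t))$. For small $\eta$, Lemma \ref{contr} applies and gives $|Z|\le\varepsilon w$ on the grid. Therefore
\begin{equation}\label{zb}
|\bar Z|\le(1+Ch)\,\varepsilon w\qquad\text{on }\T.
\end{equation}

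We have $V_\ell=P_hv$, where $v=J_hP_hE_tv_\ell$. Write
$$\zeta=v-U(t)=J_hZ+\big(J_hP_hU(t)-U(t)\big).$$
By (\ref{f1}), (\ref{f2}) and (\ref{small}),
\begin{equation}\label{zeta}
\|\zeta-J_hZ\|\le C\tau\eta,\qquad\|\zeta\|\le C(\varepsilon+\tau\eta),\qquad\|\zeta\|_{C^s}\le C(\sigma^{-s}\varepsilon+1)\le C.
\end{equation}
Thus $\|v\|_{C^s}\le K$, with $K$ independent of $\ell$, $k$ and $h$. For small $\eta$, both (H) and Lemma \ref{flow} apply to $v$ with this $K$. Using them over the time $t_n-t\le\tau$ gives (\ref{inter}).

We now use them over the whole block. By (H), (\ref{interp}) and (\ref{small}),
$$e_{\ell+1}=I_hP_h\big(\varphi_{t,\tau}v-U(t+\tau)\big)+O(\tau\eta)\qquad\text{on }\Ob.$$
The nodes which $I_h$ uses here are at distance at most $Ch$ from $\Omega$, and $Ch\le\sqrt\tau$ for small $\eta$. Hence (\ref{flowerr}), (\ref{small}) and (\ref{zeta}) give
$$e_{\ell+1}=I_hP_h\mathcal G\zeta+O(\tau\varepsilon+\tau\eta)\qquad\text{on }\Ob.$$

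The smoothing property of $\mathcal G$ allows us to remove the interpolation and the filter. By (\ref{interp}) with $j=2$ and the bound for $\nabla_x^2G^i$ in (\ref{kern}),
$$\|I_hP_h\mathcal G\zeta-\mathcal G\zeta\|\le C\frac{h^2}\tau\|\zeta\|\le C\tau\|\zeta\|.$$
By (\ref{f3}) and the bound for $\nabla_{x'}^2G^i$,
$$\|\mathcal GJ_hZ-\mathcal G\bar Z\|\le C\frac{\sigma^2}\tau\|Z\|\le C\tau\varepsilon.$$
Together with (\ref{zeta}), these estimates show that
$$e_{\ell+1}=\mathcal G\bar Z+O(\tau\varepsilon+\tau\eta)\qquad\text{on }\Ob.$$
Finally, the kernels are nonnegative, so (\ref{zb}) and (\ref{kern}) give $|\mathcal G\bar Z|\le(1+Ch)(1+C\tau)\varepsilon w$. Since $h\le\tau$ and $w\ge1$, (\ref{rec}) follows.
\end{proof}

\subsection{Global errors}

\begin{theorem}\label{main}
Let problem (\ref{ibvp}) satisfy (A1)-(A3). With Dirichlet conditions, $\Omega$ may be any Lipschitz domain if the extension of Lemma \ref{lip} is used. Let $\Psi$ be any method for the periodic problem which satisfies (H). Then, whenever $k^p+h^q$ is small enough, formulas (\ref{par})-(\ref{alg3}) give
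$$
\max_{0<t_n\le T}\ \max_{x\in\T_h\cap\Ob}|U_h^n(x)-u(t_n,x)|\le C\,(k^p+h^q).
$$
\end{theorem}
\begin{proof}
Let $C$ be the constant in (\ref{rec}). Take $\eta\le\eta_0$ so small that $e^{CT}\sigma\le1$. We claim that
$$\|e_\ell\|_w\le\big((1+C\tau)^\ell-1\big)\eta\qquad\text{for }T_\ell<T.$$
This is true for $\ell=0$. If it holds for $\ell$, then $\|e_\ell\|_w\le e^{CT}\sigma^{s+1}\le\sigma^s$. Lemma \ref{block} thus applies, and (\ref{rec}) gives the claim for $\ell+1$. The theorem now follows from (\ref{inter}).
\end{proof}

\section{Full discretization: problems without a maximum principle}

We now consider
\begin{equation}\label{ibvp2}
u_t=Au+f(t,x,u)\ \text{ in }\Omega,\qquad u(0)=u_0,\qquad\partial u=g(t),
\end{equation}
where $\Gamma$ and $f$ are smooth and $\partial$ is a linear differential boundary operator. We keep hypothesis (A3). Complex equations are regarded as real systems. We denote by $(\cdot,\cdot)_\Omega$ and $\|\cdot\|_\Omega$ the inner product and the norm of $L^2(\Omega)$. Sobolev norms are taken over $\T$ unless stated otherwise. The hypotheses, with $\omega\ge0$, are the following.
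\begin{enumerate}
\item[(B1)] $A$ is a matrix differential operator of order $\nu\ge1$ with smooth coefficients on $\T$. It generates a $C_0$-semigroup on $L^2(\T)$, of norm at most $e^{\omega t}$, which restricts to a $C_0$-semigroup on every $H^j(\T)$.
\item[(B2)] $(Av,v)_\Omega\le\omega\|v\|_\Omega^2$ for every smooth $v$ with $\partial v=0$.
\item[(B3)] There are a linear lifting $\Lambda$ of the boundary values and an integer $c\ge0$ such that $\partial\Lambda\partial v=\partial v$ and $\|\Lambda\partial v\|_{H^j}\le C_j\|v\|_{H^{j+c}}$ for all $j\ge0$ and all smooth $v$ on $\T$.
\end{enumerate}
For instance, (B3) holds with $c=2$ if we take $\Lambda g=\chi(|r|)g(y)$ for Dirichlet conditions and $\Lambda g=r\chi(|r|)g(y)$ for Robin conditions. The setting includes nonlinear Schr\"odinger equations with Dirichlet, Neumann or real Robin conditions. It also includes symmetric hyperbolic systems with dissipative boundary conditions of constant rank, and $A=-\Delta^2$ with clamped conditions.

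The hypothesis on the method is now the following.
\begin{enumerate}
\item[(H$'$)] Hypothesis (H) holds with $H^s(\T)$ instead of $C^s(\T)$ and with the error measured in the discrete $L^2$ norm.
\end{enumerate}

\subsection{Final formulas for the implementation}

We describe two restarts $R_t$, each with its exponent $\gamma$. In both cases we increase $s$ so that $s\ge\gamma p$ and $s>\max(2q,\nu)+d/2$, and we take
\begin{equation}\label{par2}
\eta=k^p+h^q,\quad\sigma=\eta^{1/(s+c+1)},\quad\tau=k\lceil\sigma^\gamma/k\rceil,\quad N=s+\nu(s+2).
\end{equation}
For $\eta\le1$ we have $\eta,k\le\sigma^\gamma\le\tau\le2\sigma^\gamma$. Let $J$ be the operator which multiplies the Fourier coefficients of a function by $\psi(\sigma\xi)$.

\smallskip
\emph{(a) Second-order Dirichlet problems.} Let $\nu=2$ and $\partial u=u|_\Gamma$. Hypotheses (B2) and (B3) are not used, and we put $c=0$ and $\gamma=17/8$. The restart is
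$$R_tv=JE_tv,$$
where $E_t$ is given by (\ref{ed}) and (\ref{ext}) with $\beta=1/4$ and $m\ge4N$.

\smallskip
\emph{(b) General problems.} We put $\gamma=2\nu+2c$. Let $\mathcal E$ be a linear extension operator which is bounded from $H^j(\Omega)$ to $H^j(\T)$ for every $j\ge0$ \cite[Chapter VI]{St}, and let
$$M_tv=(I-\Lambda\partial)J\mathcal Ev+\Lambda g(t).$$
The restart is $R_tv=M_t\tilde v$, where $\tilde v\in L^2(\Omega)$ minimizes
\begin{equation}\label{ls}
\|\tilde v-v\|_\Omega^2+\tau^{-2}\|\tilde v-M_t\tilde v\|_\Omega^2.
\end{equation}
This is in the spirit of imposing boundary conditions by orthogonal projection \cite{O}. Neither $A$ nor $f$ appears in it.

\smallskip
The scheme is (\ref{alg2})-(\ref{alg3}), with (\ref{alg1}) replaced by
\begin{equation}\label{alg4}
V_\ell=P_hR_{T_\ell}v_\ell.
\end{equation}
We assume that $R_t$ is evaluated exactly.

\subsection{Local errors}

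Let $U(t)=E_tu(t)$ in case (a) and $U(t)=\mathcal Eu(t)$ in case (b). In both cases $U(t)$ extends $u(t)$ and is bounded in $H^N$.

\begin{lemma}\label{restart}
Let $v\in L^2(\Omega)$ and $e=v-u(t)$. In both cases, for small $\eta$, we have $R_tv=U(t)+\zeta+\epsilon$, where $\|\epsilon\|_{H^s}\le C\tau\eta$ and
\begin{eqnarray}
\|\zeta\|_{H^j}&\le&C_j\sigma^{-j-c}\|e\|_\Omega,\qquad j\ge0,\label{inv}\\
\|e^{\tau'A}\zeta\|_\Omega&\le&(1+C\tau)\|e\|_\Omega,\qquad0\le\tau'\le\tau.\label{l2stab}
\end{eqnarray}
\end{lemma}
\begin{proof}
The map $R_t$ is affine. We take $\zeta=R_tv-R_tu(t)$ and $\epsilon=R_tu(t)-U(t)$.

(a) Here $\epsilon=JU(t)-U(t)$, so $\|\epsilon\|_{H^s}\le C\sigma^{2s+4}\le C\tau\eta$. Moreover, $\zeta=Jz$ with $z=E_tv-E_tu(t)$. For $0<\lambda\le r_0$, formula (\ref{ed}) gives
$$
\int_{\{0<r<\lambda\}}|z|^2\le C\sum_{j=1}^m\int_\Gamma\int_0^\lambda r^{3/2}\big|e\big(y-\theta_jr^{1/4}\mu(y)\big)\big|^2dr\,dy\le C\lambda^{9/4}\|e\|_\Omega^2,
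$$
where we have substituted $\delta=r^{1/4}$, $dr=4r^{3/4}d\delta$. With $\lambda=r_0$ this shows that $\|z\|_{L^2}\le C\|e\|_\Omega$, and (\ref{inv}) follows.

Now take $\lambda=\tau^{4/9}\ge\sigma^{17/18}$. Write $z=z_1+z_2$, where $z_2$ is the part of $z$ in $\{r\ge\lambda\}$. Then $\|z_1\|_{L^2}^2\le(1+C\tau)\|e\|_\Omega^2$. Since $J$ is a contraction in $L^2$, (B1) gives
$$\|e^{\tau'A}Jz_1\|_\Omega\le(1+C\tau)\|e\|_\Omega.$$
The kernel of $J$ decays rapidly on the scale $\sigma$. The support of $z_2$ is at distance at least $\lambda/C$ from $\Omega$, and $\sigma/\lambda\le\sigma^{1/18}$. By Young's inequality, $\|Jz_2\|_{H^j(\Omega)}\le C_j\tau\|e\|_\Omega$ for every $j$. Taylor's formula for the semigroup then gives
$$
\|e^{\tau'A}Jz_2\|_\Omega\le\sum_{j=0}^{16}\tau^j\|A^jJz_2\|_\Omega+C\Big(\frac\tau{\sigma^2}\Big)^{17}\|z_2\|_{L^2}\le C\tau\|e\|_\Omega,
$$
because $\tau/\sigma^2\le2\sigma^{1/8}$. This proves (\ref{l2stab}).

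(b) Let $M$ be the linear part of $M_t$. By (B3), for every $z\in L^2(\Omega)$,
\begin{equation}\label{mb}
\partial Mz=0,\qquad\|Mz\|_{H^j}\le C_j\sigma^{-j-c}\|z\|_\Omega.
\end{equation}
The function $U(t)$ is smooth. Hence
$$M_tu(t)-U(t)=(I-\Lambda\partial)\big(JU(t)-U(t)\big)$$
is $O(\sigma^n)$ in $H^s$ for every $n$. When $v=u(t)$, comparing the minimizer of (\ref{ls}) with $u(t)$ itself gives $\|\tilde v-u(t)\|_\Omega\le\tau^{-1}\|u(t)-M_tu(t)\|_\Omega$. By (\ref{mb}), $\|\epsilon\|_{H^s}$ is therefore $O(\sigma^n)$ for every $n$ too.

Put $Qz=z-(Mz)|_\Omega$. The normal equations of (\ref{ls}) show that $\zeta=M\tilde e$, where $(I+\tau^{-2}Q^*Q)\tilde e=e$. Testing with $\tilde e$ gives $\|\tilde e\|_\Omega\le\|e\|_\Omega$ and $\|Q\tilde e\|_\Omega\le\tau\|e\|_\Omega$. Thus (\ref{inv}) holds, $\partial\zeta=0$ and $\|\zeta\|_\Omega\le(1+\tau)\|e\|_\Omega$. By (B2), (B1) and (\ref{inv}),
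\begin{eqnarray*}
\|\zeta+\tau'A\zeta\|_\Omega^2&\le&(1+2\omega\tau)\|\zeta\|_\Omega^2+C\tau^2\sigma^{-2\nu-2c}\|e\|_\Omega^2,\\
\|e^{\tau'A}\zeta-\zeta-\tau'A\zeta\|_{L^2}&\le&C\tau^2\sigma^{-2\nu-c}\|e\|_\Omega.
\end{eqnarray*}
Since $\tau\le2\sigma^{2\nu+2c}$, (\ref{l2stab}) follows.
\end{proof}

\subsection{Global errors}

\begin{theorem}\label{energy}
Let problem (\ref{ibvp2}) satisfy (A3) and (B1) and, in case (b), also (B2) and (B3). Let $\Psi$ be any method for the periodic problem which satisfies (H$'$). Then, whenever $k^p+h^q$ is small enough, formulas (\ref{par2}), (\ref{alg4}), (\ref{alg2}) and (\ref{alg3}) give
$$\max_{0<t_n\le T}\|I_hU_h^n-u(t_n)\|_\Omega\le C\,(k^p+h^q).$$
\end{theorem}
\begin{proof}
Write $t=T_\ell$ and $\varepsilon=\|v_\ell-u(t)\|_\Omega$, and suppose that $\varepsilon\le\sigma^{s+c}$. By Lemma \ref{restart}, $v=R_tv_\ell$ lies in a fixed bounded set of $H^s$. Since $s>d/2$, the nonlinearity is Lipschitz on bounded sets of $H^s$ and of $H^N$. The periodic solutions which start from $v$ and from $U(t)$ therefore exist for a fixed time, and they stay bounded in $H^s$ and $H^N$ respectively. In particular, both are bounded in $C^\nu$ and in $C^{2q}$. Let $0\le\tau'\le\tau$ with $t+\tau'\le T$.

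The difference $z(\tau')=\varphi_{t,\tau'}v-\varphi_{t,\tau'}U(t)$ solves $z'=Az+Bz$, where the matrix function $B$ is bounded in $C^\nu$. By Lemma \ref{restart},
$$\|z(\tau')\|_{H^\nu}\le C(\sigma^{-\nu-c}\varepsilon+\tau\eta).$$
For $0\le\tau''\le\tau$, the operator $e^{\tau''A}-I$ has norm $O(\tau)$ from $H^\nu$ to $L^2$. Variation of constants and (\ref{l2stab}) then give
$$
\|z(\tau')\|_\Omega\le(1+C\tau)\varepsilon+C\tau\eta+C\tau^2\sigma^{-\nu-c}\varepsilon+C\int_0^{\tau'}\|z(\tau'')\|_\Omega\,d\tau''.
$$
As $\gamma\ge\nu+c$, Gronwall's lemma yields
\begin{equation}\label{g1}
\|z(\tau')\|_\Omega\le(1+C\tau)\varepsilon+C\tau\eta.
\end{equation}

Differentiating the equation shows that the first $s+2$ time derivatives of $\varphi_{t,\tau'}U(t)$ are bounded in $H^s$. At $\tau'=0$ they are differential expressions in $U(t)$, so they coincide in $\Omega$ with those of $u$. Since $\gamma(s+1)\ge s+c+1$, Taylor's formula gives
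\begin{equation}\label{g2}
\|\varphi_{t,\tau'}U(t)-u(t+\tau')\|_\Omega\le C\tau^{s+2}\le C\tau\eta.
\end{equation}

Finally, for $\tau'=t_n-t$, (H$'$) and (\ref{interp}) give
\begin{equation}\label{g3}
\|I_hU_h^n-\varphi_{t,\tau'}v\|_\Omega\le C\tau\eta+Ch^{2q}\le C\tau\eta,
\end{equation}
because $h^{2q}\le\eta^2\le\tau\eta$.

Adding (\ref{g1})-(\ref{g3}), the error at every step of the block, including the last one, is at most $(1+C\tau)\varepsilon+C\tau\eta$. The induction in the proof of Theorem \ref{main} applies, since $e^{CT}\eta\le\sigma^{s+c}$ for small $\eta$.
\end{proof}

\section{Examples}

Hypothesis (H) only concerns smooth data. It can therefore be checked in a Sobolev norm, and the method need not be stable in the maximum norm. We do so for the splitting methods (\ref{split}) applied to $u_t=Au+f(t,x,u)$, with $f$ smooth for all real $t$, in two cases:
\begin{itemize}
\item $A=D\Delta$, with the coefficients allowed in Section 4;
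\item $A=i\Delta$, with real coefficients of any sign.
\end{itemize}

\begin{theorem}\label{fft}
In both cases, let (\ref{split}) have classical order $p$. Discretize the periodic Laplacian by the standard central differences of order $q$, or by Fourier collocation, in which case $q$ is arbitrary. Then (H) and (H$'$) hold with no relation between $k$ and $h$.
\end{theorem}
\begin{proof}
Let $\lambda_h(\xi)$ be the symbol of the discrete Laplacian, extended to $\mathbb Z^d$ with period $2\pi/h$. It satisfies
$$\lambda_h(\xi)\le0,\qquad\big|\lambda_h(\xi)+|\xi|^2\big|\le Ch^q|\xi|^{q+2}.$$
Let $\tilde A$ be the operator on periodic functions which is obtained from $A$ by replacing $-|\xi|^2$ with $\lambda_h(\xi)$. Let $\tilde\Phi_k$ be (\ref{split}) with $\tilde A$ instead of $A$. The reaction steps act pointwise, so one fully discrete step maps $P_hv$ to $P_h\tilde\Phi_kv$.

Fix an integer $j>d/2$ and take $s\ge j+2p+q+2$. The operators $e^{a_ik\tilde A}$ are contractions in $H^j$. Hence $\tilde\Phi_k$ has Lipschitz constant $1+Ck$ on bounded sets of $H^j$. Moreover,
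$$\|(e^{a_ik\tilde A}-e^{a_ikA})v\|_{H^j}\le Ckh^q\|v\|_{H^s}.$$
The Taylor expansion of Section 4 holds in the same way in Sobolev spaces. Therefore
$$\|\tilde\Phi_kv-\varphi_{t,k}v\|_{H^j}\le Ck(k^p+h^q)$$
on bounded sets of $H^s$.

The exact periodic solution stays bounded in $H^s$ for a fixed time. Summing the local errors gives the bound $C\tau(k^p+h^q)$ in $H^j$ at time $t+\tau$. Since $C^s\subset H^s$ and $H^j\subset C^0$, both hypotheses follow.
\end{proof}

The same proof works for the Strang method when $e^{k\tilde A}$ is replaced by the product of one-dimensional Crank-Nicolson steps, as in alternating direction schemes. Indeed, the symbol of that product has modulus at most one and differs from the symbol of $e^{k\tilde A}$ by $O(k^3|\xi|^6)$.

By Theorems \ref{main} and \ref{fft}, diffusion-reaction problems are integrated by these splitting methods with error $O(k^p+h^q)$ in the maximum norm, at a cost of $O(h^{-d}|\log h|)$ operations per step. This holds on smooth domains for all the boundary conditions in (\ref{ibvp}), and on Lipschitz domains for Dirichlet conditions. All the test problems in \cite{ACR} are included. By Theorems \ref{energy} and \ref{fft}, the same error bound holds in $L^2$ for split-step Fourier methods of any order applied to nonlinear Schr\"odinger equations on smooth domains, with non-homogeneous Dirichlet, Neumann or real Robin conditions.

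\end{document}
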